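\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{hyperref}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\susp}{\mathsf{\Sigma}}
\newcommand{\dcat}{\mathsf{D}}
\newcommand{\oP}{\overline{P}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fitt}{Fitt}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\HH}{H}
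\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Jacobian minors]{Jacobian minors, derivatives of resolutions, and\\
annihilators of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, elementary proof is given of the theorem of Iyengar and Takahashi that, over an equidimensional affine algebra or equicharacteristic complete local ring of dimension $d$, the functor $\mathrm{Ext}^{d+1}(-,-)$ is killed by a power of the Jacobian ideal. The original statement omits equidimensionality and is known to be false without it; the method also proves that statement for every ring for which it is true. The main step is to apply the Leibniz rule to the matrices in a free resolution over the ambient regular ring. No Noether normalizations, differents, or differential graded algebras are needed.
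\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an affine algebra over a field or an equicharacteristic complete local ring, and let $d$ be its Krull dimension. Write $R=S/I$, where $S$ is, respectively, $k[x_1,\dots,x_n]$ or $k[[x_1,\dots,x_n]]$ for a field $k$. The Jacobian ideal $\jac(R)$ is the ideal of $R$ generated by the minors of size $n-d$ of the matrix $(\partial f_j/\partial x_i)$, where the $f_j$ generate $I$. Singularities of $R$ are detected both by this ideal and by the non-vanishing of $\Ext^{d+1}_R(-,-)$. The purpose of this paper is to give a simple proof of the following link between the two, due to Iyengar and Takahashi \cite[Theorem~1.1]{IT21}.

\begin{theorem}
\label{th:main}
If $R$ is equidimensional, then for some integer $s$ one has
\[
\jac(R)^{s}\cdot\Ext^{d+1}_R(M,N)=0
\]
for all $R$-modules $M$ and $N$, finitely generated or not.
\end{theorem}

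In \cite{IT21} this is stated without the word `equidimensional'. In that form it is false, as was pointed out by Liu \cite[Example~4.11 and Remark~5.6]{Liu}; see also Example~\ref{ex:false}. The obstruction is that $R$ can then be singular at a prime not containing $\jac(R)$. The next result shows that there is no other obstruction. Applied with $J=\jac(R)$, it proves the original statement in every case in which that statement holds.

\begin{theorem}
\label{th:exact}
Let $J$ be an ideal of $R$, where $R$ need not be equidimensional. Some power of $J$ annihilates $\Ext^{d+1}_R(M,N)$ for all $R$-modules $M,N$ if and only if $R_\fp$ is regular for each prime $\fp\not\supseteq J$.
\end{theorem}

For finitely generated modules this is contained in work of Kimura \cite[Corollary~2.6]{Kimura}. Our method also recovers the second main result of Iyengar and Takahashi, \cite[Theorem~1.2]{IT21}.

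\begin{theorem}
\label{th:one}
In Theorem~\ref{th:main} one can take $s=1$ provided that $2\depth R_\fp\ge\dim R_\fp$ for every prime $\fp$ of $R$.
\end{theorem}

Theorem~\ref{th:main} was first proved by Wang, for complete local rings with perfect residue field \cite[Theorem~5.4]{Wang94} and for affine domains over perfect fields \cite[Theorem~3.7]{Wang99}. The proof of the general case in \cite{IT21} expresses $\jac(R)$ as a sum of K\"ahler differents over Noether normalizations and compares these with Noether differents. It then introduces a third different, by way of derived Hochschild cohomology of differential graded algebras, and compares it with the second using a flatness theorem for separable algebras. Kimura's route, which is confined to finitely generated modules, rests on dualizing complexes and on theorems about strong generation of module categories.

The proof given here works directly with the presentation $R=S/I$. Set $h=n-d$ and let $K$ be an $h$th syzygy of $M$ over $S$. Differentiating a free resolution of $M$ shows that multiplication on $M$ by a generating minor $\Delta$ of $\jac(R)$ factors through $K/IK$. Now $K$ has projective dimension at most $d$ over $S$, and a resolution of $K$ remains exact modulo $I$, up to homology killed by a power of $\Delta$. The theorem follows by dimension shifting. The complete argument is Section~\ref{se:derivatives} together with the first subsection of Section~\ref{se:jacobian}. It treats the affine and the complete case at once, over any field, and uses nothing beyond the basic properties of regular rings. The rest of the paper is needed only for Theorems~\ref{th:exact} and \ref{th:one}.

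The ingredients have a history. For a hypersurface, Lemma~\ref{le:factor} is a form of the familiar trick of differentiating a matrix factorization; the corresponding annihilation theorem is due to Dieterich \cite[Proposition~18]{Dieterich}. Derivatives of the differential of a resolution represent its Atiyah class, as in Ang\'eniol and Lejeune-Jalabert \cite{ALJ}, and Herzog \cite{Herzog} used them to construct Koszul cycles. Homotopies for the elements of $I$ are a standard tool; see Eisenbud \cite{Eisenbud}, and Eisenbud and Green \cite{EG}. Lemma~\ref{le:shift} is a routine argument, of the same kind as \cite[Lemma~3.3]{IT16}. The closest earlier statement to Theorem~\ref{th:product} that we know is \cite[Proposition~3.4]{IT16}, where a Noether different is multiplied by the $d$th power of an ideal of a Noether normalization. The contribution of this paper is the factorization through $K/IK$ as a replacement for the theory of differents.

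\section{Derivatives of a resolution}
\label{se:derivatives}

In this section $S$ is any commutative ring, $I$ is an ideal of $S$, and $R=S/I$. The principal result is Theorem~\ref{th:product}.

A \emph{Jacobian minor of order $h$} is an element of the form
\[
\Delta=\det\big(D_i(f_j)\big)_{1\le i,j\le h}\,,
\]
where $f_1,\dots,f_h$ are in $I$ and $D_1,\dots,D_h\colon S\to S$ are derivations; for $h=0$ this means $\Delta=1$. We write $J_h$ for the ideal of $R$ that these minors generate. An ideal or element is said to \emph{annihilate $\Ext^m_R(-,-)$} if it annihilates $\Ext^m_R(M,N)$ for all $R$-modules $M,N$.

Fix an $R$-module $M$ and a free resolution $(P,\partial)$ of $M$ over $S$, with no finiteness conditions. Set
\[
\oP=R\otimes_SP\,,\qquad
C_i=\oP_i/\partial\oP_{i+1}\,,\qquad
H_i=\HH_i(\oP)=\Tor^S_i(R,M)\,.
\]
Thus $H_i\subseteq C_i$ and $H_0=C_0=M$, and $C_i$ is the reduction modulo $I$ of an $i$th syzygy of $M$ over $S$.

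\subsection*{A factorization}
Choose a basis of each $P_i$. Given a derivation $D$ of $S$ and an $S$-linear map $\alpha\colon P\to P$, let $D(\alpha)$ be the $S$-linear map obtained by applying $D$ to each entry of the matrix of $\alpha$. Columns of these matrices have only finitely many nonzero entries, so this makes sense, and $D(\alpha\beta)=D(\alpha)\beta+\alpha D(\beta)$.

\begin{lemma}
\label{le:factor}
If $\Delta$ is a Jacobian minor of order $h$, then multiplication by $\Delta$ on $M$ is a composite of $R$-linear maps
\[
M\xrightarrow{\ \sigma\ }H_h\subseteq C_h\xrightarrow{\ \theta\ }M\,.
\]
\end{lemma}

\begin{proof}
Since $f_jM=0$, there is an $S$-linear map $\sigma_j\colon P\to P$ of degree $1$ with $\partial\sigma_j+\sigma_j\partial=f_j$. Set $\theta_i=D_i(\partial)$, a map of degree $-1$. Applying $D_i$ to the equations $\partial^2=0$ and $\partial\sigma_j+\sigma_j\partial=f_j$ gives
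\begin{gather*}
\theta_i\partial+\partial\theta_i=0\,,\\
\theta_i\sigma_j+\sigma_j\theta_i+\partial D_i(\sigma_j)+D_i(\sigma_j)\partial=D_i(f_j)\,.
\end{gather*}
Modulo $I$, therefore, the maps $\theta_i$ and $\sigma_j$ all anticommute with $\partial$. Hence they act on $C_*$ and on its submodule $H_*$, and on the latter they satisfy
\[
\theta_i\sigma_j+\sigma_j\theta_i=D_i(f_j)\,.
\]
Set $\sigma=\sigma_1\cdots\sigma_h\colon H_0\to H_h$ and $\theta=\theta_h\cdots\theta_1\colon C_h\to C_0$. For $m\in H_0$ one has $\theta_1m=0$ for degree reasons, so moving $\theta_1$ to the right yields
\[
\theta_1\sigma_1\cdots\sigma_h\,m
=\sum_{j=1}^h(-1)^{j-1}D_1(f_j)\,\sigma_1\cdots\widehat{\sigma_j}\cdots\sigma_h\,m\,.
\]
Apply $\theta_h\cdots\theta_2$. By induction on $h$, the right side becomes the expansion of $\Delta$ along its first row, times $m$. Thus $\theta\sigma m=\Delta m$.
\end{proof}

\subsection*{Annihilators of Ext}
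From now on $S$ has finite global dimension $n$, and $0\le h\le n$.

\begin{lemma}
\label{le:shift}
If an ideal $\fa$ annihilates $H_i$ for all $i>h$, then
\[
\fa^{\,n-h}\cdot\Ext^{n-h+1}_R(C_h,N)=0\quad\text{for each $R$-module $N$.}
\]
\end{lemma}

\begin{proof}
We show that $\fa^{\,n-i}$ annihilates $\Ext_R^{n-i+1}(C_i,N)$, by descending induction on $i=n,\dots,h$. An $n$th syzygy over $S$ is projective, so $C_n$ is projective over $R$; this settles the case $i=n$. For $h\le i<n$, set $B=\partial\oP_{i+1}$ and consider the exact sequences
\[
0\to B\to\oP_i\to C_i\to0
\qquad\text{and}\qquad
0\to H_{i+1}\to C_{i+1}\to B\to0\,.
\]
The first gives $\Ext_R^{n-i}(B,N)\cong\Ext_R^{n-i+1}(C_i,N)$, so the second induces an exact sequence
\[
\Ext_R^{n-i-1}(H_{i+1},N)\lra\Ext_R^{n-i+1}(C_i,N)\lra\Ext_R^{n-i}(C_{i+1},N)\,.
\]
The left term is annihilated by $\fa$, and the right term by $\fa^{\,n-i-1}$.
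\end{proof}

\begin{theorem}
\label{th:product}
If an ideal $\fa$ annihilates $\Tor^S_i(R,M)$ for all $i>h$, then
\[
J_h\cdot\fa^{\,n-h}\cdot\Ext^{n-h+1}_R(M,N)=0\quad\text{for each $R$-module $N$.}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{le:factor}, the action of a Jacobian minor of order $h$ on $\Ext^{n-h+1}_R(M,N)$ factors through $\Ext^{n-h+1}_R(C_h,N)$. Now apply Lemma~\ref{le:shift}.
\end{proof}

\section{The Jacobian ideal}
\label{se:jacobian}

In this section and the next, $S$ is a noetherian ring of finite global dimension $n$, so that its localizations at primes are regular local rings. As before, $R=S/I$ and $0\le h\le n$. Primes of $R$ are identified with the primes of $S$ that contain $I$.

\subsection*{Equidimensional rings}
It remains to find an ideal $\fa$ as in Theorem~\ref{th:product} that works for all $M$ at once. The first half of the next proof is the easy direction of the Jacobian criterion.

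\begin{proposition}
\label{pr:local}
Let $\fp$ be a prime of $R$ with $\height IS_\fp\le h$ and $\fp\not\supseteq J_h$. Then some element outside $\fp$ annihilates $\Ext^{n-h+1}_R(-,-)$.
\end{proposition}

\begin{proof}
Choose a minor $\Delta=\det(D_i(f_j))$ of order $h$ that is not in $\fp$. Suppose $\sum_jc_jf_j\in\fp^2S_\fp$ with $c_j\in S_\fp$. Applying $D_i$ gives $\sum_jc_jD_i(f_j)\in\fp S_\fp$ for each $i$, and so each $c_j$ is in $\fp S_\fp$. Hence $f_1,\dots,f_h$ is part of a regular system of parameters of $S_\fp$, and generates a prime ideal of height $h$. That prime is contained in $IS_\fp$, which has height at most $h$, so the two are equal. In particular, $R_\fp$ has projective dimension $h$ over $S_\fp$.

Let $L$ be a finitely generated $h$th syzygy of $R$ over $S$, and $\pi\colon S^r\to L$ a surjection. As $L_\fp$ is free, $\pi_\fp$ has a section. Clearing denominators, one finds $u\in S\setminus\fp$ such that multiplication by $u$ on $L$ factors through $S^r$. Therefore $u$ annihilates
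\[
\Tor^S_{i-h}(L,M)\cong\Tor^S_i(R,M)
\]
for every $i>h$ and every $R$-module $M$. By Theorem~\ref{th:product}, the element $\Delta u^{n-h}$ has the required property.
\end{proof}

\begin{theorem}
\label{th:power}
If each minimal prime of $I$ has height at most $h$, then some power of $J_h$ annihilates $\Ext^{n-h+1}_R(-,-)$.
\end{theorem}

\begin{proof}
Let $\fc\subseteq R$ be the annihilator of $\Ext^{n-h+1}_R(-,-)$. By Proposition~\ref{pr:local}, every prime containing $\fc$ contains $J_h$. Thus $J_h\subseteq\sqrt\fc$, and $J_h$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $S$ as in the Introduction and $h=n-d$. Then $\jac(R)\subseteq J_h$, and each minimal prime $\fq$ of $I$ has height $n-\dim S/\fq=h$. Apply Theorem~\ref{th:power}.
\end{proof}

\subsection*{Other rings}
We record two further consequences.

\begin{remark}
\label{re:normalization}
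In \cite[\S3]{IT21} a Jacobian ideal is attached to any noetherian ring $R$ of dimension $d$. It is the sum of the ideals $\fitt_0^R(\Omega_{R/A})$, where $A$ ranges over the noetherian subrings of finite global dimension over which $R$ is module-finite. When $R$ is equidimensional, Theorem~\ref{th:power} covers this ideal too, and so gives the corrected form of \cite[Theorem~3.4]{IT21}.

Indeed, write $R=S/I$ with $S=A[x_1,\dots,x_h]$. The ring $S$ has global dimension $d+h$, and $\fitt_0^R(\Omega_{R/A})\subseteq J_h$. For a minimal prime $\fq$ of $I$ one has $\dim A/(\fq\cap A)=\dim S/\fq=d=\dim A$. So $\fq\cap A$ is a minimal prime of $A$, whence $\height\fq\le h$. Thus each summand has a power that annihilates $\Ext^{d+1}_R(-,-)$. Finitely many summands generate the sum, so it has such a power as well.
\end{remark}

For Theorem~\ref{th:exact} we need the converse direction of the Jacobian criterion, due to Zariski \cite{Zariski} and Nagata \cite{Nagata}; see \cite[Theorems~30.3, 30.5 and 30.10]{Matsumura}. It reads as follows. \emph{Let $S$ be a polynomial or power series ring in finitely many variables over a field $k$, let $I\subseteq\fp$ be ideals with $\fp$ prime, and set $g=\height IS_\fp$. If $S_\fp/IS_\fp$ is regular, then there are elements $f_1,\dots,f_g\in I$ and derivations $D_1,\dots,D_g$ of $S$, not necessarily $k$-linear, with $\det(D_i(f_j))\notin\fp$.}

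\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $\fc$ be the annihilator of $\Ext^{d+1}_R(-,-)$. It suffices to prove that $\fp\not\supseteq\fc$ if and only if $R_\fp$ is regular.

If $\fp\not\supseteq\fc$, then $\Ext^{d+1}_R(R/\fp,R/\fp)_\fp=0$. So the residue field of $R_\fp$ has finite projective dimension, and $R_\fp$ is regular.

Conversely, suppose $R_\fp$ is regular and set $g=\height IS_\fp$. The criterion above gives $\fp\not\supseteq J_g$. By Proposition~\ref{pr:local}, an element outside $\fp$ annihilates $\Ext^{n-g+1}_R(-,-)$. Since $g\ge\height I=n-d$, passing to syzygies in the first variable shows that this element is in $\fc$.
\end{proof}

\section{The exponent one}
\label{se:one}

If $R$ is equidimensional and Cohen--Macaulay in the setting of the Introduction, then it has projective dimension $n-d$ over $S$. Theorem~\ref{th:product} then applies with $\fa=R$ and gives $s=1$; this includes Wang's result \cite[Theorem~5.3]{Wang94}. The theorem below goes further. With $h=n-d$ it yields Theorem~\ref{th:one}, and through Remark~\ref{re:normalization} it yields \cite[Theorem~3.8]{IT21}.

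As in \cite[Lemma~3.7]{IT21}, the hypothesis on depth is exploited through a formula of Auslander \cite[Theorem~1.2]{Auslander}: \emph{if $X,Y$ are nonzero finitely generated modules over a regular local ring $Q$, and $q$ is the largest integer with $\Tor^Q_q(X,Y)\ne0$, then $q=\dim Q-\depth X-\depth Y$ provided that $\Tor^Q_q(X,Y)$ has depth zero.}

\begin{theorem}
\label{th:half}
If each minimal prime of $I$ has height at most $h$, and $2\depth R_\fp\ge\dim R_\fp$ for each prime $\fp$ of $R$, then $J_h$ annihilates $\Ext^{n-h+1}_R(-,-)$.
\end{theorem}

\begin{proof}
Let $q$ be the largest integer with $\Tor^S_q(R,R)\ne0$, and let $\fp$ be minimal in the support of this module. Auslander's formula gives
\[
q=\dim S_\fp-2\depth R_\fp\le\dim S_\fp-\dim R_\fp=\height IS_\fp\le h\,.
\]
Hence $\Tor^S_i(R,F)=0$ for all $i>h$ and all free $R$-modules $F$.

Fix a minor $\Delta=\det(D_i(f_j))$ of order $h$. For an $R$-module $M$, write $TM$ for the object $R\otimes^{\mathbf L}_SM=\oP$ of the derived category $\dcat(R)$, and $\sigma_M\colon M\to\HH_h(TM)$ for the map $\sigma$ constructed in Lemma~\ref{le:factor}. This map is natural in $M$. Indeed, if $\alpha\colon P\to P'$ lifts a map $M\to M'$, then $\alpha\sigma_j-\sigma'_j\alpha$ has degree $1$ and anticommutes with the differentials. It is therefore null-homotopic, as $P'$ is exact in positive degrees.

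\begin{claim}
There is a morphism $\varphi_M\colon\susp^hM\to TM$ in $\dcat(R)$ with $\HH_h(\varphi_M)=\sigma_M$.
\end{claim}

We use induction on the least integer $t\ge h$ such that $\HH_i(TM)=0$ for $i>t$. When $t=h$, truncation shows that for each $R$-module $X$ the map
\begin{equation}
\label{eq:truncation}
\HH_h\colon\Hom_{\dcat(R)}(\susp^hX,TM)\lra\Hom_R(X,\HH_h(TM))
\end{equation}
is bijective, and the claim follows. This case includes the free $R$-modules. When $t>h$, choose an exact sequence $0\to L\to F\to M\to0$ with $F$ free over $R$. Then $\HH_i(TL)\cong\HH_{i+1}(TM)$ for $i>h$, so $\varphi_L$ exists by induction. In the diagram of exact triangles
\[
\xymatrix{
\susp^hL\ar[r]\ar[d]_{\varphi_L}&\susp^hF\ar[r]\ar[d]_{\varphi_F}&\susp^hM\ar[r]\ar@{-->}[d]^{\varphi_M}&\\
TL\ar[r]&TF\ar[r]&TM\ar[r]&
}
\]
the left square commutes, by the naturality of $\sigma$ and by \eqref{eq:truncation} for the target $TF$. Let $\varphi_M$ complete it to a morphism of triangles. The maps $\HH_h(\varphi_M)$ and $\sigma_M$ agree after composition with the surjection $F\to M$, so they are equal. This proves the claim.

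The map $\theta\colon C_h\to M$ of Lemma~\ref{le:factor} defines a chain map $TM\to\susp^hM$. Its composite with $\varphi_M$ is an endomorphism of $\susp^hM$ that induces multiplication by $\Delta$ in homology, and hence is multiplication by $\Delta$. Consequently the action of $\Delta$ on
\[
\Hom_{\dcat(R)}(\susp^hM,\susp^{n+1}N)\cong\Ext_R^{n-h+1}(M,N)
\]
factors through $\Hom_{\dcat(R)}(TM,\susp^{n+1}N)\cong\Ext^{n+1}_S(M,N)$, which is zero.
\end{proof}

\section{Examples}
\label{se:examples}

The first example, a small variant of Liu's, shows that equidimensionality cannot be dropped from Theorem~\ref{th:main}, with either definition of the Jacobian ideal.

\begin{example}
\label{ex:false}
Let $S$ be $k[x,y,z]$ or $k[[x,y,z]]$, and set $R=S/(xy,xz^2)$. Then $d=2$, and $x=\partial(xy)/\partial y$ is in $\jac(R)$. For $\fp=(y,z)$ the ring $R_\fp=S_\fp/(y,z^2)$ is not regular, so $\Ext^3_R(R/\fp,R/\fp)_\fp\ne0$. Since $x\notin\fp$, no power of $\jac(R)$ annihilates $\Ext^3_R(R/\fp,R/\fp)$.

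Now set $t=x+y$ and let $A$ be $k[t,z]$ or $k[[t,z]]$, respectively. Then $R=A[x]/(x(t-x),xz^2)$ is a module-finite extension of $A$, and $\fitt^R_0(\Omega_{R/A})$ contains $t-2x=y-x$, which is not in $\fp$. So the same failure occurs for the ideal of Remark~\ref{re:normalization}. Here $R_\fp$ is unramified but not flat over $A$; the flatness assertion \cite[Theorem~2.4]{IT21} is the step of the original proof that needs the extra hypothesis.
\end{example}

The second example shows that Theorem~\ref{th:product} gives explicit exponents, and that the factor $\fa^{\,n-h}$ in it is needed.

\begin{example}
Let $S=k[[x,y]]$ and $R=S/(x^5,xy)$, so that $n=2$, $h=1$ and $\jac(R)=(x,y)$. The last map in the minimal resolution of $R$ over $S$ has entries $y$ and $-x^4$. Hence $\fa=(x^4,y)$ annihilates $\Tor^S_2(R,M)$ for every $M$. By Theorem~\ref{th:product}, the ideal $(x,y)(x^4,y)$ annihilates $\Ext^2_R(-,-)$, and so $s=5$ suffices. On the other hand, $x$ does not annihilate $\Ext^2_R(-,-)$, by \cite[Example~5.1]{IT21}.
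\end{example}

\end{document}
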